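\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\ev}{ev}
\newcommand{\cat}{\mathscr}
\newcommand{\kk}{\mathbf k}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\D}{\mathsf D}
\newcommand{\Ddg}{\mathsf D_{\mathrm{dg}}}
\newcommand{\Cdg}{\mathsf C_{\mathrm{dg}}}
\newcommand{\Dqc}{\mathsf D_{\mathrm{qc}}}
\newcommand{\Dqcdg}{\mathsf D_{\mathrm{qc,dg}}}
\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\tR}{\widetilde{\mathbb R}}
\newcommand{\OO}{\mathcal O}
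\newcommand{\HH}{\mathcal H}
\newcommand{\h}{\mathsf h}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sh}{\mathrm{shift}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Uniqueness of dg-lifts of derived functors]{Uniqueness of dg-lifts of derived functors via restriction to the heart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every derived functor between derived categories of abelian categories, bounded or not, has a unique dg-lift, over any commutative ground ring. This applies to the derived pushforward of quasi-coherent sheaves along an arbitrary morphism of schemes, and to the derived pullback whenever it is defined, removing all the hypotheses from a theorem of Genovese. For complexes with quasi-coherent cohomology, we prove uniqueness for the pullback along any morphism with quasi-separated target, and we obtain uniqueness of Fourier-Mukai kernels. An example shows that here quasi-separatedness cannot be dropped, even for the identity morphism.
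\end{abstract}

\maketitle

\section*{Introduction}
Derived categories are built from complexes, but their triangulated structure retains only part of the information which complexes carry. The rest is kept by a \emph{dg-enhancement}: a pretriangulated dg-category $\cat A$ whose homotopy category $H^0(\cat A)$ is the given triangulated category. The derived category of any abelian category has a unique dg-enhancement \cite{CNS}, so for the categories themselves the lost information can be recovered.

For functors the situation is worse. A \emph{dg-lift} of a triangulated functor $\Phi\colon H^0(\cat A)\to H^0(\cat B)$ is a quasi-functor $F\colon\cat A\to\cat B$ with $H^0(F)\cong\Phi$. In geometric situations, dg-lifts correspond to Fourier-Mukai kernels \cite{Toen}, \cite{LS}. Already for smooth projective varieties they may fail to exist \cite{RVN} or to be unique up to isomorphism \cite{CS}.

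One can still hope for uniqueness for the functors which occur in practice. Genovese \cite{Gen} proved it for $\RR f_*$ and $f^*$, on $\D(\QCoh)$ and $\D^+(\QCoh)$, when $f$ is a \emph{flat} morphism of \emph{separated Noetherian} schemes over a \emph{field}. Some earlier results are closely related. Vologodsky \cite[Theorems 1 and 2]{Vol} characterized derived quasi-functors by an effaceability condition, which implies uniqueness of their dg-lifts. He treats bounded derived categories under a flatness assumption on hom modules, and bounded below ones over a field when countable filtered colimits are exact. Lurie \cite[Theorem 1.3.3.2]{Lurie} gave a universal property of half-bounded derived $\infty$-categories in the presence of enough projectives. For projective schemes over a field, Canonaco and Stellari \cite[Theorem 1.2]{CS} showed that a functor determines the cohomology sheaves of a bounded coherent kernel, so that the structure sheaf of a graph is unique among such kernels.

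In this paper we prove uniqueness for all derived functors, and we settle the question for morphisms of schemes. Derived categories always carry their standard enhancements, derived functors are meant in Deligne's sense (\S\ref{sub:setup}), and $\Dqc$ denotes complexes of $\OO$-modules with quasi-coherent cohomology.

\begin{theorem*}[Theorems \ref{thm:main}, \ref{thm:qcoh}, \ref{thm:dqc}, \ref{thm:counter}, Corollary \ref{cor:FM}]
Let $\kk$ be a commutative ring.
\begin{enumerate}
\item Let $T\colon\fA\to\fB$ be a $\kk$-linear functor between arbitrary abelian categories, and let $?\in\{\emptyset,+,-,b\}$. Each of the derived functors $\RR T,\LL T\colon\D^?(\fA)\to\D(\fB)$, if it exists, has a unique dg-lift.
\item For every morphism of $\kk$-schemes $f\colon X\to Y$ and for $?\in\{\emptyset,+\}$, the functor
\[
\RR f_*\colon\D^?(\QCoh(X))\to\D^?(\QCoh(Y))
\]
has a unique dg-lift. So does the derived pullback, whenever it is defined.
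\item If $Y$ is quasi-separated, $\LL f^*\colon\Dqc(Y)\to\Dqc(X)$ has a unique dg-lift. If $X$ and $Y$ are quasi-compact and quasi-separated, $\LL f^*$ and $\RR f_*$ have unique dg-lifts on every full triangulated subcategory of $\Dqc$ containing the perfect complexes. If moreover $X$ or $Y$ is flat over $\kk$, they have unique Fourier-Mukai kernels.
\item Over every field there is a quasi-compact scheme $Y$ such that the identity functor of $\Dqc(Y)$ has non-isomorphic dg-lifts.
\end{enumerate}
\end{theorem*}

The positive results are proved in \S\ref{sec:results}, from the following idea. Apply $T$ termwise to complexes, without deriving it. A morphism from this quasi-functor to a left t-exact one is determined by its restriction to the heart $\fA$, where it is an ordinary natural transformation, and every such transformation extends. It follows that a derived quasi-functor is already determined by its zeroth cohomology, viewed as an additive functor $\D^?(\fA)\to\fB$. We call a precise form of this property \emph{rigidity}. Rigidity can be checked locally on the target scheme, and this leads to (3).

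The extension results are in \S\ref{sec:extension}. The use of brutal truncations to reach unbounded complexes comes from \cite{Gen}. There, the quasi-functors have to preserve direct sums and injective objects. We need neither, because the termwise functor is automatically compatible with truncations in one direction, and a left t-exact functor with truncations in the other. The counterexample (4) is constructed in \S\ref{sec:counter}.

\section{Preliminaries}
Throughout, $\kk$ is a commutative ring. Categories and functors are $\kk$-linear and schemes are $\kk$-schemes. Size issues are handled by enlarging the universe.

\subsection{Dg-categories and quasi-functors}
Our general references are \cite{Keller}, \cite{Toen} and \cite{Drinfeld}. When forming bimodules, we tacitly replace dg-categories by quasi-equivalent ones whose hom complexes are cofibrant over $\kk$, so that tensor products are derived. This property passes to full dg-subcategories.

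A \emph{quasi-functor} $F\colon\cat A\to\cat B$ is an $\cat A$-$\cat B$-bimodule such that each right $\cat B$-module $F(A)$ is quasi-isomorphic to a representable one. We write
\[
[F,G]^i=\Hom(F,G[i]),
\]
computed in the derived category of bimodules. A morphism $\varphi\in[F,G]^0$ is invertible if and only if $H^0(\varphi)$ is. If $\cat B$ is pretriangulated, quasi-functors form a triangulated category. Quasi-functors from $\cat A$ to the derived dg-category $\Ddg(\Lambda)$ of a ring or dg-category $\Lambda$ are the same as $\cat A$-$\Lambda$-bimodules.

After a cofibrant replacement of $\cat A$, every quasi-functor is isomorphic to a dg-functor \cite[\S4]{Toen}. The bimodule of a dg-functor $F$ is induced along $F$ from the diagonal bimodule $\cat A$. Hence, for dg-functors $F$ and $G$,
\begin{equation}\label{eq:HH}
[F,G]^i=\Hom_{\D(\cat A\otimes\cat A^{\op})}\bigl(\cat A,\ \cat B(F-,G-)[i]\bigr).
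\end{equation}
Passing to opposite quasi-functors gives $[F,G]^i=[G^{\op},F^{\op}]^i$.

\begin{lemma}[{cf.\ \cite[Lemma 2.4]{Gen}}]\label{lem:adjoint}
If a triangulated functor has a unique dg-lift, so does any left or right adjoint of it.
\end{lemma}
\begin{proof}
Let $\Phi\dashv\Psi$. If $F$ lifts $\Phi$, the bimodule $B\mapsto\cat B(F-,B)$ is a quasi-functor lifting $\Psi$, the right adjoint of $F$ \cite{GenAdj}. Dually, a lift of $\Psi$ has a left adjoint lifting $\Phi$. These constructions are mutually inverse on isomorphism classes.
\end{proof}

\begin{lemma}\label{lem:degreezero}
Suppose that the hom complexes of $\cat A$ have cohomology only in degree $0$. Let $F,G\colon\cat A\to\cat B$ satisfy $H^i\cat B(FA,GA')=0$ for all $A,A'$ and $i<0$. Then $[F,G]^i=0$ for $i<0$, and $[F,G]^0=\Nat(H^0(F),H^0(G))$.
\end{lemma}
\begin{proof}
The dg-category $\cat A\otimes\cat A^{\op}$ has no cohomology in positive degrees. Its derived category therefore has a standard t-structure, whose heart is the category of $H^0(\cat A)$-bimodules. In \eqref{eq:HH}, the bimodule $\cat A$ lies in the heart and $\cat B(F-,G-)$ lies in degrees $\geq0$. This gives the vanishing. It also identifies $[F,G]^0$ with the bimodule maps $H^0(\cat A)\to H^0\cat B(F-,G-)$, which are the natural transformations.
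\end{proof}

\subsection{Quotients}\label{sub:quotients}
A quasi-functor $q\colon\cat A\to\cat A'$ between pretriangulated dg-categories is a \emph{quotient} if $H^0(q)$ is a Verdier quotient functor. This holds, for example, if $H^0(q)$ has a fully faithful right adjoint. By \cite[Theorem 1.6.2]{Drinfeld}, $G\mapsto Gq$ is then fully faithful on quasi-functors, and its essential image consists of those which vanish on the kernel of $H^0(q)$.

On derived categories of bimodules, restriction along $q$ has a left adjoint $q_!$. The unit induces isomorphisms
\begin{equation}\label{eq:qshriek}
\varinjlim_{A\to A'}H^i\bigl(F(A')(B)\bigr)\xrightarrow{\ \sim\ }H^i\bigl((q_!F)(qA)(B)\bigr),
\end{equation}
where $A\to A'$ runs over the filtered category of morphisms inverted by $H^0(q)$; see \cite[\S5]{Drinfeld}. Indeed, both sides are homological functors of the left $\cat A$-module $F(-)(B)$ which preserve direct sums. They agree on representable modules by the calculus of fractions.

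For an abelian category $\fA$ and $?\in\{\emptyset,+,-,b\}$, let $\Cdg^?(\fA)$ be the dg-category of unbounded, bounded below, bounded above or bounded complexes. The \emph{standard enhancement} $\Ddg^?(\fA)$ of $\D^?(\fA)$ is its quotient by the acyclic complexes. We view it as a full dg-subcategory of $\Ddg(\fA)$. If $\fA$ is a Grothendieck category, $\Ddg(\fA)$ can be identified with the dg-category of K-injective complexes \cite[079P]{Stacks}.

\subsection{Rigid quasi-functors}
We write $\HH^i\colon\D(\fB)\to\fB$ for the cohomology functors. If $\cat A$ is pretriangulated and $F\colon\cat A\to\Ddg(\fB)$ is a quasi-functor, we set
\[
\h F=\HH^0\circ H^0(F)\colon H^0(\cat A)\to\fB.
\]
This is an ordinary functor, and $\HH^i(FA)=\h F(A[i])$.

\begin{definition}
The quasi-functor $F$ is \emph{rigid} if, for every $G\colon\cat A\to\Ddg(\fB)$ with $\h G\cong\h F$,
\begin{equation}\label{eq:rigid}
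[F,G]^i=0\ \text{ for } i<0,\qquad \h\colon[F,G]^0\xrightarrow{\ \sim\ }\Nat(\h F,\h G).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:rigid}
Let $F$ be rigid.
\begin{enumerate}
\item If $\h G\cong\h F$, then $G\cong F$. In particular, $F$ is the unique dg-lift of $H^0(F)$.
\item The quasi-functor $F^{\op}\colon\cat A^{\op}\to\Ddg(\fB^{\op})$ is rigid.
\item If $q\colon\cat A'\to\cat A$ is a quotient, then $Fq$ is rigid.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Lift an isomorphism $\h F\to\h G$ to $\varphi\colon F\to G$. Evaluating $\h\varphi$ on the shifts of $A$ shows that $\varphi_A$ is a quasi-isomorphism.

(2) By (1), it suffices to check \eqref{eq:rigid} for the pair $(F^{\op},F^{\op})$. This is the same condition as for $(F,F)$.

(3) If $\h G\cong\h(Fq)$, then $G$ vanishes on the kernel of $H^0(q)$, so $G\cong G'q$. Composition with $q$ is fully faithful on quasi-functors, and composition with $H^0(q)$ is fully faithful on ordinary functors. Thus $\h G'\cong\h F$, and \eqref{eq:rigid} for $(F,G')$ gives it for $(Fq,G)$.
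\end{proof}

\section{Results on uniqueness of dg-lifts}\label{sec:results}

\subsection{Setup}\label{sub:setup}
Let $T\colon\fA\to\fB$ be a $\kk$-linear functor between abelian categories, with no exactness assumption, and let $?\in\{\emptyset,+,-,b\}$. We have the quotient and the termwise extension of $T$:
\[
q\colon\Cdg^?(\fA)\to\Ddg^?(\fA),\qquad \overline T\colon\Cdg^?(\fA)\to\Ddg(\fB).
\]
A \emph{right derived functor} of $T$ is a triangulated functor $\RR T\colon\D^?(\fA)\to\D(\fB)$, together with a morphism of triangulated functors $\epsilon_C\colon TC\to\RR T(C)$, such that
\begin{equation}\label{eq:deligne}
\varinjlim_{C\to C'}\Hom(B,TC')\xrightarrow{\ \sim\ }\Hom(B,\RR T(C))
\end{equation}
for all $C$ and all $B\in\D(\fB)$. The colimit runs over quasi-isomorphisms in $H^0(\Cdg^?(\fA))$. This is Deligne's notion of an everywhere defined derived functor \cite[05S7]{Stacks}, and the pair $(\RR T,\epsilon)$ is unique up to isomorphism. Left derived functors are defined dually. Derived functors computed by K-injective, K-flat or other adapted resolutions are of this kind. In particular, $\RR T$ exists for every $T$ if $\fA$ is a Grothendieck category and $?\in\{\emptyset,+\}$.

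Assume that $\RR T$ exists. Following Drinfeld, we set
\[
\tR T=q_!\overline T.
\]
By \eqref{eq:qshriek}, \eqref{eq:deligne} and the Yoneda lemma, $\tR T$ is a quasi-functor. By \eqref{eq:qshriek} again, $H^0(\tR T)$ with the unit $\overline T\to(\tR T)q$ satisfies \eqref{eq:deligne}. So $\tR T$ is a dg-lift of $\RR T$, and we may identify $\epsilon$ with the unit.

A quasi-functor $G\colon\Ddg^?(\fA)\to\Ddg(\fB)$ is \emph{left t-exact} if it preserves the property of having cohomology in degrees $\geq0$. Equivalently, $\h G$ vanishes on objects with cohomology in degrees $\geq1$.

\subsection{Uniqueness of dg-lifts of derived functors}

\begin{theorem}\label{thm:main}
Assume that $\RR T\colon\D^?(\fA)\to\D(\fB)$ exists. For every left t-exact quasi-functor $G\colon\Ddg^?(\fA)\to\Ddg(\fB)$, we have $[\tR T,G]^i=0$ for $i<0$, and both maps
\begin{equation}\label{eq:twomaps}
[\tR T,G]^0\xrightarrow{\ \h\ }\Nat(\h\tR T,\h G)\xrightarrow{\ r\ }\Nat(T,\h G|_{\fA}),\qquad r(\gamma)=(\gamma\circ\h\epsilon)|_{\fA},
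\end{equation}
are bijective. The quasi-functor $\tR T$ is rigid, and it is the unique dg-lift of $\RR T$.

Likewise, if $\LL T$ exists, it has a unique dg-lift, which is rigid.
\end{theorem}
\begin{proof}
By adjunction, $[\tR T,G]^i=[\overline T,Gq]^i$. We shall show in Proposition \ref{prop:heart} that this group vanishes for $i<0$, and that for $i=0$ restriction to $\fA$ identifies it with $\Nat(T,\h G|_{\fA})$. Thus the composite in \eqref{eq:twomaps} is bijective, and it suffices to prove that $r$ is injective.

Let $r(\gamma)=0$, and consider the natural maps
\[
\beta_C=\gamma_C\circ\HH^0(\epsilon_C)\colon\HH^0(TC)\to\h G(C).
\]
They vanish for $C\in\fA$. For any complex $C$, the brutal truncations give a distinguished triangle $C_{\geq1}\to C_{\geq0}\to C^0$. Since $\h G(C_{\geq1})=0$, the map $\h G(C_{\geq0})\to\h G(C^0)$ is a monomorphism. Hence $\beta_{C_{\geq0}}=0$. The map $\HH^0(TC_{\geq0})\to\HH^0(TC)$ is an epimorphism, so $\beta_C=0$.

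Now apply \eqref{eq:deligne} to the identity of $B=\RR T(C)$. We obtain a quasi-isomorphism $C\to C'$ such that $\epsilon_{C'}$ is a split epimorphism. From $\beta_{C'}=0$ we get $\gamma_{C'}=0$, and hence $\gamma_C=0$. This proves that $r$ is injective.

Next, suppose that $C$ has cohomology in degrees $\geq0$. We may replace the above $C'$ by its canonical truncation $\tau_{\geq0}C'$, and $\epsilon_{C'}$ remains a split epimorphism. So $\RR T(C)$ is a direct summand of a complex concentrated in degrees $\geq0$. Thus $\tR T$ is left t-exact, and so is every $G$ with $\h G\cong\h\tR T$. The first part now shows that $\tR T$ is rigid. Uniqueness, and the statement for $\LL T$, follow from Lemma \ref{lem:rigid}(1) and (2).
\end{proof}

\begin{corollary}\label{cor:texact}
Restriction to the hearts is an equivalence from the category of t-exact quasi-functors $\Ddg^?(\fA)\to\Ddg^?(\fB)$ to the category of exact functors $\fA\to\fB$. A quasi-functor which is t-exact, or which has a t-exact left or right adjoint, is the unique dg-lift of its $H^0$.
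\end{corollary}
\begin{proof}
If $T$ is exact, $\RR T$ exists and is computed termwise, so $\tR T$ is t-exact and restricts to $T$. If $G$ is t-exact, then $T=\h G|_{\fA}$ is exact and $\h G\cong T\HH^0\cong\h\tR T$. Hence $G\cong\tR T$ is rigid. Full faithfulness is \eqref{eq:twomaps}, and the statement on adjoints follows from Lemma \ref{lem:adjoint}.
\end{proof}

\begin{remark}
The corollary contains \cite[Theorem 2.3]{Gen}. There, $\kk$ is a field, $\fA$ and $\fB$ are locally Noetherian with compactly generated derived categories, and the quasi-functor has both a t-exact left adjoint and a right adjoint.
\end{remark}

\subsection{Applications}

\subsubsection{Derived categories of quasi-coherent sheaves}
For every scheme $X$, the category $\QCoh(X)$ is a Grothendieck category \cite[077P]{Stacks}. For any morphism $f\colon X\to Y$, the pullback $f^*$ therefore has a right adjoint $f_*\colon\QCoh(X)\to\QCoh(Y)$. It is the usual pushforward when $f$ is quasi-compact and quasi-separated.

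\begin{theorem}\label{thm:qcoh}
Let $f\colon X\to Y$ be any morphism of schemes, and let $?\in\{\emptyset,+\}$. Then
\[
\RR f_*\colon\D^?(\QCoh(X))\to\D^?(\QCoh(Y))
\]
has a unique dg-lift. So do its left adjoint, its right adjoint and the left derived functor of $f^*$, whenever they exist.

The same holds for any morphism of $\kk$-ringed spaces or $\kk$-ringed topoi, with the categories of all $\OO$-modules in place of $\QCoh$.
\end{theorem}
\begin{proof}
All these abelian categories are Grothendieck categories, so $\RR f_*$ exists. Apply Theorem \ref{thm:main} and Lemma \ref{lem:adjoint}.
\end{proof}

\subsubsection{Complexes with quasi-coherent cohomology}
For Noetherian schemes, $\D(\QCoh(X))$ is equivalent to $\Dqc(X)$ \cite[09T4]{Stacks}. In general it is not, and $\Dqc$ needs a separate argument. We write $\Ddg(X)=\Ddg(\Mod(\OO_X))$, and $\Dqcdg(X)$ for its full dg-subcategory enhancing $\Dqc(X)$.

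Rigidity of a quasi-functor with values in $\Dqcdg(X)$ refers to $\fB=\Mod(\OO_X)$. If $X$ is affine, we may equally use $\fB=\Mod(\OO(X))$. Indeed, $\Dqcdg(X)\simeq\Ddg(\OO(X))$ \cite[06Z0]{Stacks}, and the functor $\h G$ detects whether $G$ takes values in $\Dqcdg(X)$.

Let $\LL\tilde f^*$ and $\RR\tilde f_*$ be the restrictions to $\Dqcdg$ of the dg-lifts which Theorem \ref{thm:qcoh} provides for all $\OO$-modules.

\begin{theorem}\label{thm:dqc}
Let $f\colon X\to Y$ be a morphism of schemes, with $Y$ quasi-separated.
\begin{enumerate}
\item The quasi-functor $\LL\tilde f^*$ is rigid. Hence $\LL f^*\colon\Dqc(Y)\to\Dqc(X)$ has a unique dg-lift, and so does each of its iterated adjoints which exists.
\item Assume that $X$ and $Y$ are quasi-compact and quasi-separated. Then $\RR\tilde f_*$ is rigid. So are the restrictions of $\LL\tilde f^*$ and $\RR\tilde f_*$ to any full pretriangulated dg-subcategory containing the perfect complexes.
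\end{enumerate}
\end{theorem}
In case (2), we thus get uniqueness of dg-lifts for the right adjoint $f^\times$ of $\RR f_*$. We also get it for $\LL f^*$ and $\RR f_*$ on $\Perf$, $\Dqc^b$, $\Dqc^+$ and $\Dqc^-$, and on $\D^b_{\mathrm{coh}}$ when the schemes are Noetherian.

\begin{proof}
We use two permanence properties which are proved in \S\ref{sec:extension}. Rigidity is local on the target scheme (Proposition \ref{prop:local}). For quasi-functors preserving direct sums, it is inherited by subcategories containing the compact objects (Proposition \ref{prop:compact}). We also note that restriction along a quasi-compact open immersion $j$ is a quotient on $\Dqcdg$, because $\RR j_*$ preserves $\Dqc$ \cite[08D5]{Stacks} and is a fully faithful right adjoint.

(1) Let $U\subset X$ and $V\subset Y$ be affine opens with $f(U)\subset V$. The inclusion of $V$ is quasi-compact because $Y$ is quasi-separated. Consider the composite
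\[
\Dqcdg(Y)\longrightarrow\Ddg(\OO(V))\longrightarrow\Ddg(\OO(U))
\]
of restriction to $V$ and the dg-lift of $\OO(U)\otimes^{\LL}_{\OO(V)}-$. It is rigid by Theorem \ref{thm:main} and Lemma \ref{lem:rigid}(3). It has the same $\h$ as $(\LL\tilde f^*-)|_U$, so the two are isomorphic. Proposition \ref{prop:local}, applied to the cover of $X$ by the $f^{-1}(V)$, shows that $\LL\tilde f^*$ is rigid. For the adjoints, use Lemma \ref{lem:adjoint}.

(2) Let $V=\Spec\Lambda\subset Y$ be an affine open, and put $X'=f^{-1}(V)$ and $\cat C=\Dqcdg(X')$. The functor $(\RR f_*-)|_V$ is restriction to $X'$, which is a quotient, followed by $\RR\Gamma(X',-)$. As in (1), it suffices to find a rigid dg-lift $\Gamma\colon\cat C\to\Ddg(\Lambda)$ of $\RR\Gamma(X',-)$.

Let $\mu\colon\Lambda\to\cat C$ be the quasi-functor given by $\OO_{X'}$ with its $\Lambda$-action, and let $\Gamma$ be the bimodule $\cat C(\OO_{X'},-)$. It is induced along $\mu$ from the diagonal bimodule, that is, from the Yoneda embedding $\mathsf y\colon\Lambda\to\Ddg(\Lambda)$. Hence $[\Gamma,G]^i=[\mathsf y,G\mu]^i$ for every $G$. If $\h G\cong\h\Gamma$, then $G(\OO_{X'})$ has no cohomology in negative degrees. By Lemma \ref{lem:degreezero}, $[\Gamma,G]^i=0$ for $i<0$, and evaluation at $1\in H^0(X',\OO_{X'})$ identifies $[\Gamma,G]^0$ with
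\[
\{x\in\h G(\OO_{X'}) : \h G(\lambda)(x)=\lambda x\text{ for all }\lambda\in\Lambda\}.
\]
By the ordinary Yoneda lemma, the same evaluation identifies $\Nat(\h\Gamma,\h G)$ with this set. Thus $\Gamma$ is rigid, and so is $\RR\tilde f_*$.

Finally, $\Dqc(X)$ and $\Dqc(Y)$ are compactly generated, and their compact objects are the perfect complexes \cite[Theorem 3.1.1]{BV}. Both $\LL f^*$ and $\RR f_*$ preserve direct sums \cite[08DZ]{Stacks}, so Proposition \ref{prop:compact} applies.
\end{proof}

\subsubsection{Uniqueness of Fourier-Mukai kernels}
We recall a fact from \cite[Proposition 2.3, Corollary 2.4]{Krause}. Let $H$ be a homological functor from a compactly generated triangulated category to a Grothendieck category. If $H$ preserves direct sums, then
\begin{equation}\label{eq:krause}
H(M)=\varinjlim_{P\to M}H(P),\qquad P\text{ compact}.
\end{equation}
For $\mathcal E\in\Dqc(X\times_\kk Y)$, we write $\Phi_{\mathcal E}^{X\to Y}=\RR p_{Y*}(\mathcal E\otimes^{\LL}\LL p_X^*-)$, and similarly $\Phi_{\mathcal E}^{Y\to X}$.

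\begin{corollary}\label{cor:FM}
Let $X$ and $Y$ be quasi-compact and quasi-separated, with one of them flat over $\kk$. Let $f\colon X\to Y$ be any morphism, with graph $\gamma\colon X\to X\times_\kk Y$, and let $\mathcal E\in\Dqc(X\times_\kk Y)$. If $\Phi^{X\to Y}_{\mathcal E}\cong\RR f_*$ on $\Perf(X)$, or if $\Phi^{Y\to X}_{\mathcal E}\cong\LL f^*$ on $\Perf(Y)$, then $\mathcal E\cong\RR\gamma_*\OO_X$.
\end{corollary}
\begin{proof}
We treat the first case; the second is symmetric. We pass from kernels to bimodules as in \cite[\S8.3]{Toen}. The quasi-functor
\[
\Perf(X)^{\op}\otimes\Perf(Y)\to\Dqcdg(X\times_\kk Y),\qquad (P,Q)\mapsto P^\vee\boxtimes Q,
\]
is quasi-fully faithful by the K\"unneth formula, and its values form a set of compact generators (cf.\ \cite[Lemma 3.4.1]{BV}). By derived Morita theory, $\mathcal E$ is determined up to isomorphism by the bimodule $(P,Q)\mapsto\RR\!\Hom(P^\vee\boxtimes Q,\mathcal E)$. We view this bimodule as a quasi-functor
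\[
G_{\mathcal E}\colon\Perf(X)\to\Ddg(\Perf(Y))\simeq\Dqcdg(Y).
\]
By adjunction, $\Hom(Q,G_{\mathcal E}P)\cong\Hom(Q,\Phi^{X\to Y}_{\mathcal E}P)$, naturally in the perfect complexes $P$ and $Q$. Applying \eqref{eq:krause} to $\HH^0$ gives $\h G_{\mathcal E}\cong\HH^0\Phi^{X\to Y}_{\mathcal E}\cong\HH^0\RR f_*$ on $\Perf(X)$. By Theorem \ref{thm:dqc}(2), $G_{\mathcal E}$ is isomorphic to the restriction of $\RR\tilde f_*$. Hence there is at most one such $\mathcal E$ up to isomorphism, and $\RR\gamma_*\OO_X$ is one by the projection formula.
\end{proof}

\section{Extending morphisms of quasi-functors}\label{sec:extension}

\subsection{The results}
We prove the three statements used above. The first does not require $T$ to have a derived functor.

\begin{proposition}\label{prop:heart}
Let $T$, $\overline T$ and $q$ be as in \S\ref{sub:setup}, and let $G\colon\Ddg^?(\fA)\to\Ddg(\fB)$ be left t-exact. Then $[\overline T,Gq]^i=0$ for $i<0$, and $\varphi\mapsto(\h\varphi)|_{\fA}$ is a bijection $[\overline T,Gq]^0\to\Nat(T,\h G|_{\fA})$.
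\end{proposition}

\begin{proposition}\label{prop:compact}
Let $\cat C$ be pretriangulated with $H^0(\cat C)$ compactly generated, and let $\fB$ be a Grothendieck category. Let $F\colon\cat C\to\Ddg(\fB)$ be rigid and preserve direct sums. Then $F|_{\cat S}$ is rigid for every full pretriangulated $\cat S\subset\cat C$ containing the dg-subcategory $\cat C^c$ of compact objects.
\end{proposition}

\begin{proposition}\label{prop:local}
Let $\cat A$ be pretriangulated, let $X$ be a scheme with an open cover, and let $F\colon\cat A\to\Ddg(X)$ be a quasi-functor. Suppose that $F_U=(F-)|_U$ is rigid for every affine open $U$ contained in a member of the cover. Then $F$ is rigid.
\end{proposition}

\subsection{Restriction to a dg-subcategory}
Let $F,G\colon\cat A\to\cat B$ be quasi-functors between pretriangulated dg-categories, which we represent by dg-functors. Let $\cat A_0\subset\cat A$ be a full dg-subcategory. We look for conditions under which the restriction maps
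\begin{equation}\label{eq:res}
[F,G]^i\to[F|_{\cat A_0},G|_{\cat A_0}]^i
\end{equation}
are bijective. For a right $\cat A$-module $\mathcal N$, restriction followed by derived coinduction gives the module
\[
(\rho\mathcal N)(A)=\RR\!\Hom_{\cat A_0}\bigl(\cat A(-,A)|_{\cat A_0},\ \mathcal N|_{\cat A_0}\bigr).
\]
The unit $\mathcal N\to\rho\mathcal N$ is a quasi-isomorphism on objects of $\cat A_0$. The next lemma is a version of a familiar argument for Hochschild cohomology; compare \cite[\S4]{LV}.

\begin{lemma}\label{lem:restriction}
Suppose that $\mathcal N\to\rho\mathcal N$ is a quasi-isomorphism for all the modules $\mathcal N=\cat B(F-,B)$, $B\in\cat B$. Then \eqref{eq:res} is bijective for all $i$.
\end{lemma}
\begin{proof}
Put $\mathcal M=\cat B(F-,G-)$. Coinduction in one variable of a bimodule is computed objectwise in the other variable. So, by hypothesis, $\mathcal M$ is coinduced from $\cat A_0$ in its contravariant variable. By adjunction, \eqref{eq:HH} does not change if we restrict that variable to $\cat A_0$ in both $\cat A$ and $\mathcal M$. The restricted bimodule $(A_0,A)\mapsto\cat A(A_0,A)$ is induced, in its covariant variable, from the diagonal bimodule $\cat A_0$. A second adjunction lets us restrict the covariant variable too.
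\end{proof}

\begin{lemma}\label{lem:telescope}
Suppose that every $A\in\cat A$ admits a sequence $A\to A_1\to A_2\to\cdots$ in $H^0(\cat A)$ such that:
\begin{enumerate}
\item[(a)] the cone of each $A\to A_n$ lies in the triangulated subcategory generated by $\cat A_0$;
\item[(b)] for all $Z\in\cat A_0$ and $i\in\mathbb Z$, we have $\Hom(Z,A_n[i])=0$ for $n\gg0$;
\item[(c)] the coproduct $\bigoplus_nFA_n$ exists in $H^0(\cat B)$, and its endomorphism $1-\sh$ is invertible.
\end{enumerate}
Then \eqref{eq:res} is bijective for all $i$.

The same conclusion holds under the dual hypothesis: every $A$ admits a tower $\cdots\to A_2\to A_1\to A$ with cones as in \textup{(a)}, with $\Hom(A_n,Z[i])=0$ for $n\gg0$, and such that $\prod_nGA_n$ exists and $1-\sh$ is invertible on it.
\end{lemma}
\begin{proof}
Consider the right $\cat A$-modules $\mathcal P$ for which $1-\sh$ is bijective on $\prod_nH^i\mathcal P(A_n)$ for all $i$. By the five lemma, they form a triangulated subcategory of $\D(\cat A)$. By (c), it contains $\mathcal N=\cat B(F-,B)$. It also contains $\rho\mathcal N$. Indeed,
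\[
\prod_nH^i(\rho\mathcal N)(A_n)=\Hom_{\D(\cat A_0)}\Bigl(\bigoplus_n\cat A(-,A_n)|_{\cat A_0},\ \mathcal N|_{\cat A_0}[i]\Bigr),
\]
and by (b) the shift is nilpotent on each cohomology group of the direct sum, so that $1-\sh$ is a quasi-isomorphism on it.

Hence the subcategory contains $\mathcal P=\Cone(\mathcal N\to\rho\mathcal N)$. This module is acyclic on $\cat A_0$. By (a), all the maps $H^i\mathcal P(A_n)\to H^i\mathcal P(A)$ are bijective. The kernel of $1-\sh$ is therefore $H^i\mathcal P(A)$, which must vanish. Now apply Lemma \ref{lem:restriction}. The dual statement is the first one for the pair $(G^{\op},F^{\op})$.
\end{proof}

\subsection{Brutal truncations and the proof of Proposition \ref{prop:heart}}
For a complex $C$, the brutal truncation $C_{\leq n}$ is a quotient complex and $C_{\geq n}$ is a subcomplex. The category $\D(\fB)$ need not have countable sums or products, but it has the following ones \cite[Lemma 1.5]{CNS}. If the complexes $B_n$ vanish in degrees $>-n$, their termwise direct sum, which is finite in each degree, is a coproduct in $\D(\fB)$. If they vanish in degrees $<n$, it is a product. In both cases $1-\sh$ is invertible for any choice of transition maps, since the shift is nilpotent on each cohomology object.

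\emph{Step 1.} Let $\cat A^+\subset\Cdg^?(\fA)$ consist of the bounded below complexes. For $C\in\Cdg^?(\fA)$, consider
\[
C\to C_{\leq-1}\to C_{\leq-2}\to\cdots.
\]
The cone of $C\to C_{\leq-n}$ is homotopy equivalent to $C_{\geq-n+1}[1]\in\cat A^+$. If $Z\in\cat A^+$ and $i$ are fixed, there are no nonzero chain maps $Z\to C_{\leq-n}[i]$ for $n\gg0$. Finally, $\overline T(C_{\leq-n})$ vanishes in degrees $>-n$. So Lemma \ref{lem:telescope} applies, and restriction to $\cat A^+$ does not change $[\overline T,Gq]^i$.

\emph{Step 2.} View $\fA\subset\cat A^+$ as the complexes concentrated in degree $0$. For $C\in\cat A^+$, consider
\[
\cdots\to C_{\geq2}\to C_{\geq1}\to C.
\]
The cone of $C_{\geq n}\to C$ is homotopy equivalent to the bounded complex $C_{\leq n-1}$, so it lies in the triangulated subcategory generated by $\fA$. If $Z\in\fA$ and $i$ are fixed, there are no nonzero chain maps $C_{\geq n}\to Z[i]$ for $n\gg0$. Since $G$ is left t-exact, $G(C_{\geq n})$ is represented by a complex vanishing in degrees $<n$. So the dual part of Lemma \ref{lem:telescope} applies, and we may restrict further to $\fA$.

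\emph{Step 3.} For $A,A'\in\fA$, left t-exactness gives $\Hom(TA,GA'[i])=0$ for $i<0$, and $\Hom(TA,GA')=\Hom_{\fB}(TA,\h G(A'))$. Lemma \ref{lem:degreezero} completes the proof. \qed

\subsection{The proof of Proposition \ref{prop:compact}}
For any $\cat S$ as in the statement and any $G\colon\cat S\to\Ddg(\fB)$, the restriction maps
\begin{equation}\label{eq:compact}
[F|_{\cat S},G]^i\to[F|_{\cat C^c},G|_{\cat C^c}]^i,\qquad \Nat(\h F|_{\cat S},\h G)\to\Nat(\h F|_{\cat C^c},\h G|_{\cat C^c})
\end{equation}
are bijective. For the first map, we use Lemma \ref{lem:restriction} with $\cat A_0=\cat C^c$. The modules $\mathcal N$ and $\rho\mathcal N$ are defined on all of $\cat C$, and their cohomology takes direct sums to products. They agree on compact objects, hence everywhere. For the second map, \eqref{eq:krause} shows that $\h F|_{\cat S}$ is the left Kan extension of its restriction to compact objects.

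Now let $\h G\cong\h F|_{\cat S}$. By \cite[Theorem 7.2]{Toen}, $G|_{\cat C^c}$ extends to a quasi-functor $\widehat G$ on $\cat C\simeq\Ddg(\cat C^c)$ which preserves direct sums. By \eqref{eq:krause}, $\h\widehat G\cong\h F$, so \eqref{eq:rigid} holds for $(F,\widehat G)$. Using \eqref{eq:compact} for $(\cat C,\widehat G)$ and then for $(\cat S,G)$, we obtain it for $(F|_{\cat S},G)$. \qed

\subsection{The proof of Proposition \ref{prop:local}}
The argument follows the pattern of \cite[\S3.2]{BBD}. Let $\h G\cong\h F$, and represent $F$ and $G$ by dg-functors with values in K-injective complexes. Call an open $U\subset X$ \emph{good} if \eqref{eq:rigid} holds for $(F_U,G_U)$. Restriction to opens preserves K-injectivity. So, by \eqref{eq:HH}, we have $[F_U,G_U]^i=H^iE(U)$, where
\[
E(U)=\RR\!\Hom_{\cat A\otimes\cat A^{\op}}(\cat A,\mathcal M_U),\qquad \mathcal M_U(A,A')=\Hom^\bullet_{\OO_U}(FA|_U,GA'|_U).
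\]

Let $\{U_\alpha\}$ be an open cover of $U$. The complex $FA|_U$ has a \v Cech resolution by the extensions by zero of its restrictions to the intersections $U_{\alpha_0\dots\alpha_p}$. Mapping it to $GA'|_U$, we see that $\mathcal M_U$ is quasi-isomorphic to the product totalization of the \v Cech complex with terms $\prod\mathcal M_{U_{\alpha_0\dots\alpha_p}}$. Hom from a fixed cofibrant resolution of the bimodule $\cat A$ commutes with this totalization. So $E(U)$ is quasi-isomorphic to the product totalization of the \v Cech complex with terms $\prod E(U_{\alpha_0\dots\alpha_p})$.

Suppose that all the $U_{\alpha_0\dots\alpha_p}$ are good. Then $E(U)$ has no negative cohomology, and
\[
H^0E(U)=\ker\Bigl(\prod H^0E(U_\alpha)\to\prod H^0E(U_{\alpha\beta})\Bigr).
\]
Since $U\mapsto\Nat(\h F_U,\h G_U)$ is a sheaf, $U$ is good.

By hypothesis, affine opens contained in a member of the given cover are good. Any open subset of such an affine is then good, as we see by covering it with principal opens. Covering $X$ by such affines, we conclude that $X$ is good. \qed

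\section{A counterexample without quasi-separatedness}\label{sec:counter}

\subsection{The result}
In this section $\kk$ is any field. Theorem \ref{thm:qcoh} has no hypothesis on the schemes, and one might expect the same of Theorem \ref{thm:dqc}(1). This is not the case.

\begin{theorem}\label{thm:counter}
There are a scheme $Y$, which is the union of two affine opens $V_1$ and $V_2$, and a quasi-functor $F\colon\Dqcdg(Y)\to\Dqcdg(Y)$, such that:
\begin{enumerate}
\item $H^0(F)$ is isomorphic to the identity as a triangulated functor;
\item $(F-)|_{V_2}$ is not isomorphic to the restriction quasi-functor $(-)|_{V_2}$.
\end{enumerate}
In particular, $\LL f^*$ on $\Dqc(Y)$ has non-isomorphic dg-lifts when $f$ is the identity of $Y$, and also when $f$ is the open immersion $V_2\to Y$.
\end{theorem}

We shall write the identity as an extension, and change the extension class by a term which the homotopy category does not see. Canonaco and Stellari \cite{CS} obtain their non-unique kernels by a change of this kind. Our term is built from the Hochschild cohomology of a function field, whose relevance to lifting problems appears in \cite{RV}. The following lemma will give (1).

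\begin{lemma}\label{lem:ghost}
Let $F_1,F_2,F_3\colon\cat A\to\cat B$ be quasi-functors between pretriangulated dg-categories. Let $\partial\colon F_1\to F_3$, $a\colon F_1\to F_2$ and $b\colon F_2\to F_3$ be morphisms with $H^0(a)=0$ and $H^0(b)=0$. Then $H^0(\Cone(\partial))\cong H^0(\Cone(\partial+ba))$ as triangulated functors.
\end{lemma}
\begin{proof}
Represent the $F_i$ by cofibrant bimodules, and the morphisms by closed bimodule maps. Each $F_i(A)$ is then an h-projective $\cat B$-module, so $a_A$ and $b_A$ are null-homotopic. Choose $h_A$ with $a_A=dh_A+h_Ad$.

Both cones have underlying graded bimodule $F_3\oplus F_1[1]$. The differential of the first is $d(y,x)=(dy+\partial x,-dx)$, and similarly for the second. The formula
\[
\psi_A(y,x)=(y-b_Ah_Ax,\ x)
\]
defines an isomorphism of dg-modules $\Cone(\partial)(A)\to\Cone(\partial+ba)(A)$.

Let $g\colon A\to A'$ be closed of degree $p$. The two composites in the naturality square for $g$ differ by the map $(y,x)\mapsto(b_{A'}zx,0)$, where
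\[
z=F_2(g)h_A-(-1)^ph_{A'}F_1(g).
\]
The map $z$ is closed because $a$ is natural. Since $b_{A'}$ is null-homotopic, so is the difference. Hence $\psi$ is natural up to homotopy for closed morphisms of all degrees. Degree $0$ gives a natural isomorphism on homotopy categories. The morphisms of degree $\pm1$ relating $A$ and $A[1]$ give compatibility with shifts.
\end{proof}

\subsection{The scheme}
Let $R=\kk(s,t)[\pi]_{(\pi)}$, let $L$ be its fraction field, and put $R_n=R/\pi^n$ for $n\geq1$.

Let $P_1=\kk[x_1,x_2,x_3]$, $\mathfrak m=(x_1,x_2,x_3)$ and $U=\Spec P_1\setminus\{\mathfrak m\}$. Let $\check C$ be the alternating \v Cech complex of $\OO_U$ for the cover by the $D(x_l)$. It lies in degrees $0,1,2$, with $H^0=P_1$ and $H^1=0$. The module $E=H^2(\check C)$ is $\mathfrak m$-power torsion, and there is a distinguished triangle
\begin{equation}\label{eq:cech}
P_1\to\check C\to E[-2].
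\end{equation}
Let $P_2=P_1\oplus E$ be the trivial square-zero extension. Then $U$ is an open subscheme of $\Spec P_2$ as well. Gluing two affine schemes along a non-affine open in this way is in the spirit of Verdier's example \cite[Expos\'e II, Appendice I]{SGA6}.

For $i=1,2$, let
\[
I_i=\bigoplus_{n\geq1}P_i\otimes_\kk R_n,\qquad A_i=R\oplus I_i,\qquad V_i=\Spec A_i,
\]
where $A_i$ is obtained by adjoining a unit to the non-unital $R$-algebra $I_i$. Let $e_n$ be the unit of the $n$-th summand of $I_i$. As a set, $V_i$ is the disjoint union of:
\begin{itemize}
\item the open and closed subschemes $D(e_n)=\Spec(P_i\otimes R_n)$;
\item the open point $\{\xi\}=D(\pi)=\Spec L$;
\item the closed point $y_i$ of $\Spec(A_i/I_i)=\Spec R$.
\end{itemize}
The opens $D(1-e_1-\dots-e_n)$ form a neighbourhood basis of $y_i$. They all contain $\xi$, and the local ring at $y_i$ is $R$.

We define the $R$-scheme $Y$ by gluing $V_1$ and $V_2$ along their common open subscheme
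\[
W=\{\xi\}\sqcup\coprod_{n\geq1}U_n,\qquad U_n=U\times_\kk\Spec R_n.
\]
The $e_n$ glue to idempotents of $\OO(Y)$. Let $\iota\colon Y^\circ\to Y$ be the inclusion of the open subset $Y\setminus\{\xi,y_1,y_2\}=\coprod_n\{e_n=1\}$.

\subsection{The quasi-functor}
We model $\Dqcdg(Y)$ by the dg-category $\cat C$ of K-injective complexes with quasi-coherent cohomology. For $M\in\cat C$, put $M_i=\Gamma(V_i,M)$ and
\begin{align*}
\mathsf I(M)&=\iota_!\iota^*M=\bigoplus_ne_nM, & \mathsf Q(M)&=M/\mathsf I(M),\\
\Xi(M)&=\Gamma(\{\xi\},M), & \Theta_i(M)&=\prod_ne_nM_i\Big/\bigoplus_ne_nM_i.
\end{align*}
These are $R$-linear dg-functors. The first two take values in complexes with quasi-coherent cohomology, $\Xi$ in complexes of $L$-vector spaces, and $\Theta_i$ in complexes of modules over $A_i/I_i=R$. We write $y_{i*}$ for the exact functor taking an $R$-module to the skyscraper sheaf at $y_i$. Its values need not be quasi-coherent, so we work with quasi-functors $\cat C\to\Ddg(Y)$.

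\subsubsection*{The morphisms $\partial$, $\delta$ and $g$}
The exact sequence $0\to\mathsf I(M)\to M\to\mathsf Q(M)\to0$ defines a morphism of quasi-functors $\partial\colon\mathsf Q\to\mathsf I[1]$, and $\Cone(\partial)[-1]$ is the identity.

The stalk of $\iota_*\iota^*M$ is zero at $\xi$ and equals $\Theta_i(M)$ at $y_i$. So there is a natural exact sequence
\begin{equation}\label{eq:sky}
0\to\mathsf I(M)\to\iota_*\iota^*M\to y_{1*}\Theta_1(M)\oplus y_{2*}\Theta_2(M)\to0.
\end{equation}
Its connecting morphism restricts to $\delta\colon y_{2*}\Theta_2\to\mathsf I[1]$.

The map of stalks $\mathsf Q(M)_{y_2}=M_{y_2}\to M_\xi$ defines $g\colon\mathsf Q\to y_{2*}\Xi$.

\subsubsection*{A morphism of negative degree}
We define $\eta\colon\Xi\to\Theta_2[-2]$ as a composite of two natural $R$-linear zig-zags. The first is
\begin{equation}\label{eq:eta1}
\Xi(M)\xleftarrow{\ \sim\ }M_1[1/\pi]\longrightarrow\Theta_1(M),\qquad m/\pi^r\mapsto(\pi^{n-1-r}e_nm)_{n>r}.
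\end{equation}
The right-hand map is well defined, because two representatives of a fraction give sequences which agree for $n\gg0$.

For the second, let $\check C_n(M)$ be the total alternating \v Cech complex of $M$ for the cover of $U_n$ by the $D(x_l)$. For each $n$ we have
\begin{equation}\label{eq:eta2}
e_nM_1\to\check C_n(M)\xleftarrow{\ \sim\ }\check C\otimes_{P_1}e_nM_2\to E[-2]\otimes_{P_1}e_nM_2\to e_nM_2[-2],
\end{equation}
where the last map is multiplication by $E\subset P_2$. In both zig-zags, the backward arrow is a quasi-isomorphism because $M$ has quasi-coherent cohomology. Applying the exact functor $\prod_n/\bigoplus_n$ to \eqref{eq:eta2} gives $\Theta_1\to\Theta_2[-2]$, and composing with \eqref{eq:eta1} gives $\eta$.

\subsubsection*{Two morphisms which vanish on objects}
For an $L$-vector space $N$, let $J_s(N)$ be $N\oplus N$ with the $L$-action
\[
\lambda\cdot(m,m')=\Bigl(\lambda m+\frac{\partial\lambda}{\partial s}\,m',\ \lambda m'\Bigr).
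\]
This is an exact $\kk$-linear functor, with a natural exact sequence $0\to N\to J_s(N)\to N\to0$. The sequence defines a morphism $a_s\colon\mathrm{id}\to\mathrm{id}[1]$ of quasi-functors on $\Ddg(L)$. Every object of $\D(L)$ is isomorphic to a complex with zero differential, and on such a complex the sequence splits. Hence $H^0(a_s)=0$. We define $a_t$ in the same way.

\subsubsection*{The definition of $F$}
Let $\theta$ be the composite
\[
\mathsf Q\xrightarrow{\ g\ }y_{2*}\Xi\xrightarrow{\ a_s\ }y_{2*}\Xi[1]\xrightarrow{\ a_t\ }y_{2*}\Xi[2]\xrightarrow{\ \eta\ }y_{2*}\Theta_2\xrightarrow{\ \delta\ }\mathsf I[1],
\]
and set
\[
F=\Cone(\partial+\theta)[-1].
\]
Each $F(M)$ is an extension of $\mathsf Q(M)$ by $\mathsf I(M)$, so it has quasi-coherent cohomology.

\subsection{The proof of Theorem \ref{thm:counter}}
Part (1) is Lemma \ref{lem:ghost} with $a=a_sg$ and $b=\delta\eta a_t$. For (2), we evaluate on one object equipped with two commuting endomorphisms.

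\emph{Step 1: the object.} Let $Z$ be a finite free resolution of the $P_1$-module $\mathfrak m$. Consider the complex of $A_2$-modules
\[
R\oplus N,\qquad R=A_2/I_2,\qquad N=\bigoplus_n(P_2\otimes_{P_1}Z)\otimes_\kk R_n.
\]
Its restriction to $W$ is identified with $\OO_W$, through $R[1/\pi]=L$ and the map $Z\to P_1$. We glue it to $\OO_{V_1}$ along this identification \cite[08DG]{Stacks}. This gives $M\in\cat C$ with
\[
M_1\simeq A_1,\qquad M_2\simeq R\oplus N,\qquad \Xi(M)\simeq L.
\]

We claim that
\begin{equation}\label{eq:nonzero}
\eta_M(1)\neq0\quad\text{in }H^{-2}\Theta_2(M).
\end{equation}
Tensoring \eqref{eq:cech} with $Z$ gives an exact sequence
\[
\mathfrak m=H^0(Z)\longrightarrow H^0(\check C\otimes_{P_1}Z)=P_1\longrightarrow H^{-2}(E\otimes_{P_1}Z),
\]
whose first map is the inclusion. So the image $\omega$ of $1$ under the second map is nonzero. The group $H^{-2}(E\otimes_{P_1}Z)$ is a direct summand of $H^{-2}(P_2\otimes_{P_1}Z)$, and \eqref{eq:eta2} sends the class of $e_n$ to
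\[
\omega\otimes1\in H^{-2}(P_2\otimes_{P_1}Z)\otimes_\kk R_n=H^{-2}(e_nM_2).
\]
The map \eqref{eq:eta1} sends $1$ to $(\pi^{n-1}e_n)_n$. Hence $\eta_M(1)$ is the class of the sequence $(\omega\otimes\pi^{n-1})_n$. All its entries are nonzero, which proves \eqref{eq:nonzero}.

\emph{Step 2: evaluation.} Let $\mu\colon\kk[u,v]\to\cat C$ be the dg-functor given by $M$, with $u$ and $v$ acting as multiplication by $s$ and $t$. For a quasi-functor $G\colon\cat C\to\Ddg(Y)$, put
\[
\ev(G)=\RR\Gamma(V_2,-)\circ G\circ\mu\in\D(A_2[u,v]).
\]
This is a triangulated functor of $G$, and it depends only on $(G-)|_{V_2}$. On $R$-linear dg-functors and their natural transformations, it is computed by evaluating at $M$, taking $\RR\Gamma(V_2,-)$, and letting $u,v$ act as $s,t$. In particular,
\[
\ev(\mathrm{id})=R\oplus N,\qquad\ev(\mathsf I)=N,\qquad\ev(\mathsf Q)=R,\qquad\ev(\partial)=0.
\]
So we have a distinguished triangle
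\[
N\to\ev(F)\to R\xrightarrow{\ \ev(\theta)\ }N[1].
\]

Suppose that (2) fails, so that $\ev(F)\cong R\oplus N$. The ring $R$ is a localization of $A_2$, and $R\otimes_{A_2}N=0$. Both the inclusion $R\to\ev(F)$ and the map $\ev(F)\to R$ of the triangle therefore become invertible after applying $R\otimes_{A_2}-$. Their composite is thus an automorphism of $R$. So the triangle splits and $\ev(\theta)=0$.

We have $\ev(\theta)=\ev(\delta)\circ\vartheta$, where $\vartheta$ is the composite
\[
R\hookrightarrow L\xrightarrow{\ c\ }L[2]\xrightarrow{\ \eta_M\ }\Theta_2(M),\qquad c=\ev(a_ta_s).
\]
By \eqref{eq:sky}, the fibre of $\ev(\delta)$ is $\prod_ne_nM_2$. There are no nonzero morphisms from $R$ to this product, because $e_n$ acts as $0$ on $R$ and as $1$ on $e_nM_2$. Therefore $\vartheta=0$ in $\D(A_2[u,v])$, and hence in $\D(R[u,v])$.

\emph{Step 3: the contradiction.} Resolve $R$ over $R[u,v]$ by the Koszul complex $K$ on $s-u$ and $t-v$. Let $B$ be a complex of $R$-modules, with $u,v$ acting as $s,t$. Then
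\[
\Hom^\bullet_{R[u,v]}(K,B)=B\oplus B[-1]^{\oplus2}\oplus B[-2].
\]
The last summand gives a map
\[
p\colon\Hom_{\D(R[u,v])}(R,B)\to H^{-2}(B),
\]
which is natural in $B\in\D(R)$.

On $J_s(L)$, the elements $u$ and $v$ act componentwise as $s$ and $t$. So $s-u$ acts by $(m,m')\mapsto(m',0)$, and $t-v$ acts by zero. The same holds for $J_t(L)$ with the roles exchanged. Thus $\ev(a_s)$ and $\ev(a_t)$ are the classes of the self-extensions
\[
L[u,v]/\bigl((s-u)^2,\,t-v\bigr)\qquad\text{and}\qquad L[u,v]/\bigl(s-u,\,(t-v)^2\bigr)
\]
of $L$. Up to sign, they are the generators of the exterior algebra $\operatorname{Ext}^*_{L[u,v]}(L,L)$ dual to $s-u$ and $t-v$. Their product $c$ is therefore, up to sign, the top Koszul class. In other words, $p$ sends the composite $R\to L\to L[2]$ to $\pm1\in L$.

By naturality, $p(\vartheta)=\pm\eta_M(1)$, which is nonzero by \eqref{eq:nonzero}. This contradicts $\vartheta=0$ and proves (2). \qed

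\end{document}
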